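\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the Smallest Sets Blocking Simple Perfect Matchings
beyond Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Perles described the sets of $m$ edges that meet every simple
perfect matching on $2m$ points in convex position. We describe these sets
for arbitrary points in general position: they are the caterpillars with a
spine on the convex hull that satisfy explicit non-crossing and counting
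conditions. We also construct point sets with any prescribed number of hull
vertices, even three, in which $m+2$ edges meet every simple perfect
matching. This is within one edge of the optimum for a triangular hull, and it
disproves a conjecture of Aichholzer et al., which predicts $2m-1$ in that
case. For almost perfect matchings on $2m-1$ points, we show that the minimum
over all point sets is exactly $m+2$.
\end{abstract}

\section{Introduction}

This paper deals with complete geometric graphs. The vertices of such a graph
form a finite set $P$ in the plane, and its edges are the segments spanned by
$P$. All point sets are in general position (no three points are collinear).
We write $K=\conv P$, denote the number of vertices of $K$ by $h$, and call
the edges of $K$ \emph{boundary edges}.

\begin{definition}
Let $|P|=2m$. A simple perfect matching (SPM) of $P$ consists of $m$ edges,
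no two of which have a point in common. A set of edges is a blocking set if
every SPM uses one of its edges. A blocking set with exactly $m$ edges is a
blocker.
\end{definition}

Perles (unpublished, see~\cite{KP}) and Aichholzer et al.~\cite{A} proved that
a blocking set always has at least $m$ edges. For $P$ in convex position,
Keller and Perles~\cite{KP} listed all the blockers; there are
$m\cdot2^{m-1}$ of them, and all are caterpillars. This leaves the following
question.

\begin{question}\label{q}
What are the blockers of an arbitrary point set? How much larger must the
blocking sets be when many of the points are interior to $K$?
\end{question}

The closest earlier work is that of Sheyn and Tessler~\cite{ST}. They obtained
several necessary conditions on a blocker, and deduced that blockers exist
only if $h\ge m+2$. They also raised the question of sufficiency, and
suggested that further conditions would be needed. Our main theorem supplies
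these conditions.

\begin{definition}
A tree $B$ with vertices in $P$ is a boundary caterpillar if it contains a
path $v_0,\ldots,v_t$, $t\ge2$, that runs counterclockwise along the boundary
of $K$, such that $v_1,\ldots,v_{t-1}$ are exactly the non-leaves of $B$. This
path is the spine, and the other edges are the legs.

A leaf edge (a leg or an end edge of the spine) is directed from its non-leaf
endpoint, called its base, to its leaf. Its chord is the intersection of its
line with $K$. The caterpillar is strongly simple if the chords of the legs
meet the spine, and one another, only in their bases.
\end{definition}

The chords of a strongly simple boundary caterpillar cut $K$ into closed
convex \emph{cells}. Each cell lies to the right of one leaf edge $[u_1,x]$
and to the left of the next one, $[u_s,y]$. Here $u_1,\ldots,u_s$ ($s\ge1$)
are the non-leaves in the cell, in their order along the spine, and we call
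them its \emph{corners}. The cell determines a partition
\begin{equation}\label{eq:part}
P=U_0\cup U_1\cup\dots\cup U_{s+1}\cup Q,
\end{equation}
in which:
\begin{itemize}
\item $U_0$ consists of $x$ and the points strictly left of the line $u_1x$;
\item $U_i=\{u_i\}$ for $1\le i\le s$;
\item $U_{s+1}$ consists of $y$ and the points strictly right of the line
$u_sy$;
\item $Q$ consists of the points of $P$ in the cell that are not vertices of
$B$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $P$ be any set of $2m\ge4$ points in general position. A set of $m$ edges
is a blocker if and only if it is a strongly simple boundary caterpillar in
which every cell satisfies
\begin{equation}\label{eq:size}
|Q|=s
\end{equation}
and
\begin{equation}\label{eq:sparse}
|Q\cap\conv(U_i\cup\dots\cup U_j)|\le j-i-2
\qquad(0\le i,\ \ i+2\le j\le s+1).
\end{equation}
\end{theorem}

In convex position, \eqref{eq:sparse} holds automatically and we recover the
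theorem of~\cite{KP}; the successive differences of the parameters
$\epsilon_i$ used there are the numbers $s$.

The caterpillar structure, condition~\eqref{eq:size} and the case
$(i,j)=(0,s+1)$ of~\eqref{eq:sparse} are, in substance, the necessary
conditions of~\cite{ST}. The other inequalities and the sufficiency are new.
These inequalities cannot be omitted. For example, take a convex pentagon
$v_0v_1v_2v_3q$ and a point $q'$ inside the triangle $v_0v_1v_2$. The path
$v_0v_1v_2v_3$ satisfies the earlier conditions, but it misses the SPM
$\{[v_0,v_2],[v_1,q'],[v_3,q]\}$.

The theorem shows that convex position is extremal for the number of blockers.

\begin{proposition}\label{prop:count}
A set of $2m\ge4$ points has at most $h\cdot2^{m-2}$ blockers. Hence it has at
most $m\cdot2^{m-1}$ blockers, with equality only in convex position.
\end{proposition}

For the second part of Question~\ref{q}, Aichholzer et al.~\cite{A}
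conjectured that if $k\ge m-2$ of the $2m$ points are interior to $K$, then no
set of $k+1$ edges is blocking (see also~\cite[Section~2]{ST}). The case
$k=m-2$ is the general lower bound, and the case $k=m-1$ is the theorem of
Sheyn and Tessler. For a triangular hull, the conjecture says that $2m-1$
edges are needed. In fact, about half as many may suffice.

\begin{theorem}\label{thm:hull}
For all $m\ge3$ and $3\le h\le2m$, there is a set of $2m$ points in general
position, with exactly $h$ hull vertices, that has a blocking set of at most
$m+2$ edges. In particular, the conjecture of~\cite{A} fails for every $k$
with $m+1\le k\le2m-3$.
\end{theorem}

At least $m+1$ edges are needed whenever $h\le m+1$. We do not know whether
$m+1$ edges can suffice when $h\le m$, and accordingly the single case $k=m$
of the conjecture remains undecided. For point sets of odd size we obtain the
exact answer.

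\begin{theorem}\label{thm:odd}
Let $m\ge3$. On any $2m-1$ points in general position, a set of edges that
meets every family of $m-1$ pairwise disjoint edges has at least $m+2$ edges.
This bound is attained for every $m\ge3$.
\end{theorem}

By contrast, $2m-1$ edges are needed in convex position, since the $2m-1$
parallel classes of a regular $(2m-1)$-gon are disjoint families of this kind.

\section{Preliminaries}

This section contains some notation and two tools for constructing SPMs.

\subsection{Definitions and Observations}

Fix a set $B$ of edges. A set $X\subseteq P$ is \emph{matchable} if it has an
SPM that misses $B$; the empty set is matchable. We use the following
observation throughout.

\begin{observation}\label{obs:split}
If $P$ can be partitioned into matchable sets with pairwise disjoint convex
hulls, then $B$ is not a blocking set.
\end{observation}

Note that a boundary edge is disjoint from the convex hull of the remaining
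points, so its two endpoints may serve as one part of such a partition
whenever the edge is not in $B$.

\subsection{Colored SPMs}

The next lemma is known~\cite{A}. We include a proof by the classical
uncrossing identity.

\begin{lemma}\label{lem:color}
Let a set $X$ of even size be partitioned into classes of size at most
$|X|/2$. Then $X$ has an SPM in which every edge joins two different classes.
\end{lemma}

\begin{proof}
List the points class by class, and pair the $i$-th point with the
$(i+|X|/2)$-th. This is a perfect matching whose edges join different classes.
Among all such matchings, choose one of least total length. Assign real
numbers $z_p$ to the points so that $z_p=z_q$ exactly when $p$ and $q$ are in
the same class. If two edges $[a,c],[b,d]$ of the matching cross, then
\[
0\ne(z_a-z_c)(z_b-z_d)=(z_a-z_b)(z_c-z_d)+(z_a-z_d)(z_b-z_c).
\]
So at least one of the pairs $[a,b],[c,d]$ and $[a,d],[b,c]$ can replace them.
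By the triangle inequality the length decreases, a contradiction.
\end{proof}

Taking the classes to be the components of the graph induced by $B$ gives:

\begin{corollary}\label{cor:tree}
If $X$ has even size and is not matchable, then the graph induced by $B$ on
$X$ has a component with more than $|X|/2$ vertices. Thus a blocking set has
at least $m$ edges, and a blocker is a tree with $m+1$ vertices.
\end{corollary}

When $B$ is a tree with $m+1$ vertices, we color these vertices \emph{red} and
the other $m-1$ points \emph{blue}. The \emph{weight} $w(X)$ is the number of
red points in $X$ minus the number of blue ones. Thus $w(P)=2$.
Corollary~\ref{cor:tree} yields:

\begin{observation}\label{obs:weight}
A set of even size and of weight at most $0$ is matchable. So is a set of
weight $2$ whose red points induce a disconnected subgraph of $B$.
\end{observation}

\subsection{Unavoidable Edges}

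The following rotation argument is akin to those used for unique bichromatic
matchings in~\cite{AMR}.

\begin{lemma}\label{lem:forced}
Let $B$ be a blocking set, and let $P=A\cup A'$ with $|A|=|A'|=m$. Suppose
that $[u,v]$ is the only edge of $B$ between $A$ and $A'$. Then each open side
of the line $uv$ contains equally many points of $A$ and of $A'$.
\end{lemma}

\begin{proof}
Let $u\in A$, and define the excess of a half-plane as its number of points of
$A$ minus its number of points of $A'$. The two open sides of $uv$ have
excesses $d$ and $-d$. Suppose that $d\ge1$.

Choose a point inside $[u,v]$ that lies on no other line spanned by $P$, and
rotate the line $uv$ about it through the angle $\pi$. The excess of the side
containing $u$ passes between $1+d>0$ and $1-d\le0$ in steps of $\pm1$. Hence
some line that avoids $P$ and separates $u$ from $v$ has excess $0$ on both
sides. By Lemma~\ref{lem:color} both sides are matchable, a contradiction.
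\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof Outline}

We start with the following lemma. It is essentially due to Sheyn and
Tessler~\cite[Lemma~2.5]{ST}, and we give a shorter proof.

\begin{lemma}\label{lem:spine}
For $m\ge2$, every blocker is a boundary caterpillar. Moreover, both open
sides of the line of any leaf edge have weight $0$.
\end{lemma}

Next we show that any two consecutive leaf edges define a
partition~\eqref{eq:part}, and we turn each violation of~\eqref{eq:sparse}
into an SPM that misses the blocker. For the inverse direction, we suppose
that an SPM misses the caterpillar, and find a cell that is entered by the
matching edges at all of its corners. Conditions~\eqref{eq:size}
and~\eqref{eq:sparse} then force a set of odd size to be matched within
itself.

\subsection{Proof of Lemma~\ref{lem:spine}}

Let $B$ be a blocker and let $e=[u,v]\in B$. Deleting $e$ splits the red
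points into two components $R_u\ni u$ and $R_v\ni v$. Split the blue points
arbitrarily into sets $Q_u,Q_v$ with $|Q_u|=|R_v|-1$ and $|Q_v|=|R_u|-1$. For
every such split, Lemma~\ref{lem:forced} applies to $A=R_u\cup Q_u$ and
$A'=R_v\cup Q_v$.

If $u$ is a leaf, then $A$ consists of $u$ and all the blue points. This gives
the assertion about weights.

Suppose that neither $u$ nor $v$ is a leaf, so that $Q_u$ and $Q_v$ are
non-empty. All the blue points lie on the same side of the line $uv$.
Otherwise, we could place two blue points from opposite sides in $Q_u$ and
$Q_v$, respectively, and then exchange them; the conclusion of
Lemma~\ref{lem:forced} cannot hold for both splits. Let $X$ be the set of
points on the open side that has no blue points. It consists of $k$ points of
$R_u$ and $k$ points of $R_v$, for some $k$, and so it is matchable by
Lemma~\ref{lem:color}. If $k\ge1$, then $w(P\setminus X)=2-2k\le0$, and
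$P\setminus X$ is matchable too. Hence $k=0$, and $e$ is a boundary edge.

It follows that every non-leaf is a vertex of $K$, unless $B$ is a star whose
center $u$ is interior to $K$. In that case, take a blue point $q$. If the
open sides of the line $uq$ contain even numbers of points, then $[u,q]$
extends to an SPM. If the numbers are odd, we first add the boundary edge
through which the ray from $q$ through $u$ leaves $K$, and then match the rest
of each side. Either way the SPM misses $B$, so this case does not occur.

Finally, let $[u,p]$ be a boundary edge at a non-leaf $u$. The set
$P\setminus\{u,p\}$ spans at most $m-2$ edges of $B$, so it is matchable.
Therefore $[u,p]\in B$.

Thus the non-leaves form a path along the boundary, and the boundary edges
that prolong this path at its two ends belong to $B$. Since $B$ has no cycle,
these edges lead to two distinct leaves. This is the required spine. \qed

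\subsection{Characterization of the Blockers}

Let $B$ be a blocker with spine $v_0,\ldots,v_t$. Order the leaf edges by the
positions of their bases on the spine, and order those with a common base from
left to right. The first is $[v_1,v_0]$, which has no points on its left, and
the last is $[v_{t-1},v_t]$, which has no points on its right.

\begin{claim}\label{cl:order}
Let $e$ be a leaf edge with base $v_i$. No edge of $B$ joins the two open
sides of the line of $e$. The non-leaves before $v_i$ and the leaves of the
earlier leaf edges lie strictly left of this line. The non-leaves after $v_i$
and the leaves of the later leaf edges lie strictly right of it.
\end{claim}

\begin{proof}
This is clear for the end edges of the spine, so let $e$ be a leg. Both open
sides of its line have weight $0$ and are matchable. So neither closed side is
matchable, and by Observation~\ref{obs:weight} the red points of each closed
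side induce a connected subgraph. Both subgraphs contain $v_i$, so an edge
between the open sides would close a cycle.

Consequently, each component of $B-v_i$, other than the leaf of $e$, lies in
one open side. The claim follows, because $v_{i-1}$ is on the left and
$v_{i+1}$ is on the right.
\end{proof}

Fix two consecutive leaf edges $[u_1,x]$ and $[u_s,y]$, with directed lines
$\ell$ and $\ell'$, where $u_1,\ldots,u_s$ is the part of the spine between
their bases. Define $U_0,\ldots,U_{s+1}$ as in the introduction, and let $Q$
be the set of the remaining points. We do not assume yet that $B$ is strongly
simple.

\begin{claim}\label{cl:size}
The sets $U_0,\ldots,U_{s+1}$ are pairwise disjoint, and $Q$ consists of
exactly $s$ blue points.
\end{claim}

\begin{proof}
By Claim~\ref{cl:order}, each red point lies in exactly one $U_i$. Put
$L=U_0\setminus\{x\}$ and $L'=U_{s+1}\setminus\{y\}$, so that
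$w(L)=w(L')=0$. The set $P\setminus L$ has weight $2$ and is not matchable, so
$B$ induces a blocker on it, with $[u_s,y]$ as a leaf edge.
Lemma~\ref{lem:spine}, applied to this blocker, gives $w(L'\setminus L)=0$.
Hence $w(L\cap L')=0$. Since $L\cap L'$ has no red points, it is empty.

So \eqref{eq:part} is a partition, $Q$ is blue, and $2=w(P)=1+s+1-|Q|$.
\end{proof}

We shall use the following fact, and its counterpart for $U_{s+1}$:
\begin{equation}\label{eq:critical}
U_0\setminus\{a\}\ \text{ is matchable for every }a\in U_0.
\end{equation}
Indeed, if $a$ is red then this set has weight $0$. If $a$ is blue then it has
weight $2$, and contains the leaf $x$ without its neighbor $u_1$. In both
cases Observation~\ref{obs:weight} applies. Note also that, by
Claim~\ref{cl:order}, every edge of $B$ that leaves $U_0$ ends at $u_1$.

\begin{claim}\label{cl:sparse}
The inequalities~\eqref{eq:sparse} hold.
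\end{claim}

\begin{proof}
Otherwise, choose a violating pair $(i,j)$ with $j-i$ as large as possible,
and put $D=\conv(U_i\cup\dots\cup U_j)$. Then
\[
|Q\cap D|=j-i-1.
\]
For $(i,j)=(0,s+1)$ this holds because $|Q|=s$. For any other pair,
$|Q\cap D|\ge j-i$ would allow us to lengthen the interval by one and keep a
violation. By symmetry, it suffices to consider three cases.

\medskip\noindent\textbf{Case 1: $1\le i$ and $j\le s$.}
The edge $[u_i,u_j]$ is not in $B$, and it cuts the polygon $D$ off $K$. Apart
from $u_i$ and $u_j$, the points of $P$ in $D$ are $j-i-1$ corners and $j-i-1$
points of $Q$. So both open sides of the line $u_iu_j$ have weight $0$, and
$[u_i,u_j]$ extends to an SPM that misses $B$.

\medskip\noindent\textbf{Case 2: $i=0$ and $2\le j\le s$.}
Sweep $K$ by a ray from $u_j$, starting in the direction of $u_{j-1}$, and let
$a$ be the last point of $U_0$ that it meets. The edge $[a,u_j]$ is not in
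$B$, and it meets $\ell$ at a point $z\ne u_1$. Let $H$ be the closed side of
the line $au_j$ that has been swept, so that $D\subseteq H$.

The part of $K\cap H$ lying weakly right of $\ell$ is the polygon
$zu_1\cdots u_j$, which is contained in $D$. Thus $P\cap H=P\cap D$.
Furthermore, $D$ contains no corner after $u_j$, since corners are vertices of
$K$. It contains no point of $U_{s+1}$, since it lies weakly left of $\ell'$
and meets $\ell'$ at most in $u_s$. So $P$ is partitioned into the sets
\[
\{a,u_j\},\qquad U_0\setminus\{a\},\qquad
\{u_1,\ldots,u_{j-1}\}\cup(Q\cap D),\qquad P\setminus H.
\]
The second is matchable by~\eqref{eq:critical}. The third has weight $0$, and
so does the fourth, because $w(U_0\cup\{u_j\})=2$.

The second and third sets lie strictly on one side of the line $au_j$, and the
fourth lies strictly on the other. The second and third lie in opposite closed
sides of $\ell$, and meet $\ell$ at most in $x$ and $u_1$, respectively. Hence
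the four convex hulls are disjoint, contrary to Observation~\ref{obs:split}.

\medskip\noindent\textbf{Case 3: $i=0$ and $j=s+1$.}
Here we argue as in~\cite{ST}. No point of $Q$ is a vertex of $K$. So the
boundary path from $v_0\in U_0$ to $v_t\in U_{s+1}$ that is complementary to
the spine contains an edge $[a,c]$ with $a\in U_0$ and $c\in U_{s+1}$. This
edge is not in $B$. The sets
\[
\{a,c\},\qquad U_0\setminus\{a\},\qquad\{u_1,\ldots,u_s\}\cup Q,\qquad
U_{s+1}\setminus\{c\}
\]
are matchable. The first spans a boundary edge, and the other three are
separated by $\ell$ and $\ell'$ as in Case~2. This is again a contradiction.
\end{proof}

It remains to check that $B$ is strongly simple. By Claim~\ref{cl:order}, the
chord of a leg cannot end on the spine, so it ends on the complementary
boundary path. By~\eqref{eq:sparse} with $(i,j)=(0,s+1)$, some point of $Q$ is
a vertex of $K$. This vertex lies strictly right of $\ell$ and strictly left
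of $\ell'$. Hence, going from $v_0$ to $v_t$ along the complementary path, we
meet the far ends of the chords in strictly increasing order. Their bases
occur in weakly increasing order along the spine, so two chords can meet only
in a common base.

Therefore $B$ is strongly simple, and the sets considered above are those of
its cells. Together with Claims~\ref{cl:size} and~\ref{cl:sparse}, this proves
one direction of Theorem~\ref{thm:main}.

\subsection{Proof of the Inverse Direction}

Let $B$ satisfy the conditions of Theorem~\ref{thm:main}. In the first cell
$U_0=\{v_0\}$. When we pass from a cell to the next one, $U_0$ gains
$u_1,\ldots,u_{s-1}$, $y$ and the points of $Q$, that is, $2s$ points. So if
$s_1,s_2,\ldots$ are the numbers of corners of the successive cells, then
\begin{equation}\label{eq:odd}
|U_0|=1+2(s_1+\dots+s_k)\quad\text{in the $(k+1)$-st cell.}
\end{equation}

Suppose that an SPM $M$ misses $B$. For each leaf edge, the partner in $M$ of
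its base lies strictly left or strictly right of its line. It lies on the
right for the first leaf edge, and on the left for the last. Hence there are
two consecutive leaf edges for which it lies on the right and on the left,
respectively. Let $C$ be the cell between them. In the notation of this cell,
$u_1$ is not matched into $U_0$, and $u_s$ is not matched into $U_{s+1}$.
Since $M$ also misses the spine,
\begin{equation}\label{eq:consec}
\text{no edge of $M$ joins $U_i$ to $U_{i+1}$}\qquad(0\le i\le s).
\end{equation}

\begin{claim}
No edge of $M$ joins two different sets among $U_0,\ldots,U_{s+1}$.
\end{claim}

\begin{proof}
Otherwise, choose an edge $e\in M$ that joins $U_i$ to $U_j$, with $j-i>0$ as
small as possible. By~\eqref{eq:consec}, $j-i\ge2$.

The boundary of $C$ consists, in this order, of the left chord, the path
$u_1,\ldots,u_s$, the right chord, and an arc of the boundary of $K$. Write
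$e\cap C=[a,c]$. If $i\ge1$ then $a=u_i$, and if $i=0$ then $a$ is a point of
the left chord other than $u_1$. The point $c$ is described symmetrically.
Thus $e$ cuts off from $C$ the convex polygon
\[
D'=\conv\{a,u_{i+1},\ldots,u_{j-1},c\}\subseteq\conv(U_i\cup\dots\cup U_j).
\]

Let $i<k<j$, and let $p$ be the partner of $u_k$. Suppose that $p\in U_l$. If
$i\le l\le j$, then $[u_k,p]$ contradicts the choice of $e$. If $l<i$ or
$l>j$, then the same description shows that the endpoints of $[u_k,p]\cap C$
alternate with $a$ and $c$ on the boundary of $C$, so $[u_k,p]$ crosses $e$.
Hence $p\in Q$. The edge $[u_k,p]$ then lies in $C$ and does not cross $e$,
and therefore $p\in D'$.

We have found $j-i-1$ distinct points of $Q$ in $D'$, contrary
to~\eqref{eq:sparse}.
\end{proof}

So all $s$ corners are matched into $Q$, and by~\eqref{eq:size} they use all
of $Q$. The points of $U_0$ must then be matched among themselves, which is
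impossible by~\eqref{eq:odd}. Hence $B$ is a blocker, and
Theorem~\ref{thm:main} is proved. \qed

\medskip
The spine has $t+1$ vertices, and each of the $m-t+1$ cells contains a blue
vertex of $K$. This recovers the bound $h\ge m+2$ of~\cite{ST}.

\subsection{The Number of Blockers}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We adapt the count in~\cite{KP}. There are $h$ choices for $v_0$. For each
$t$, there are $\binom{m-2}{t-2}$ ways to distribute $m-t$ legs among
$v_1,\ldots,v_{t-1}$. These choices determine $s_1,s_2,\ldots$.
By~\eqref{eq:odd}, the $k$-th leg has exactly $2(s_1+\dots+s_k)$ points
strictly on its left. This determines the leg, since its base is a vertex of
$K$. So there are at most $h\sum_{t=2}^m\binom{m-2}{t-2}=h\cdot2^{m-2}$
blockers.
\end{proof}

\section{Proofs of Theorems~\ref{thm:hull} and~\ref{thm:odd}}

The boundary of a convex polygon with points inside it is used as a blocking
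set in~\cite[Example~1]{ST}. We place the inner points so that the boundary
remains blocking after \emph{any} one point is deleted. We are then free to
add a point anywhere in the plane.

\subsection{The Construction}

\begin{lemma}\label{lem:deep}
For every $r\ge5$ there are a convex $r$-gon and $r-5$ points inside it, all
in general position, with the following properties.
\begin{enumerate}
\item Each open side of every diagonal contains fewer inner points than
vertices of the polygon.
\item Some point of the plane lies beyond $r-1$ edges of the polygon, that is,
strictly on the outer side of each of their lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the vertices and the inner points to be
\[
p_k=(2^k,2^{-k})\quad(1\le k\le r),\qquad
q_k=(2^{k+1},2^{-k})\quad(3\le k\le r-3).
\]
The points $p_k$ lie on a branch of a hyperbola. For $i<j$, the line $p_ip_j$
has the equation
\[
x+2^{i+j}y=2^i+2^j,
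\]
and $p_k$ is strictly below it exactly when $i<k<j$. At $q_k$, the left-hand
side equals $2^{k+1}+2^{i+j-k}$. This value is
\begin{itemize}
\item at most $2^j$, if $i<k<j-1$;
\item equal to $2^{i+1}+2^j$, if $k=i$ or $k=j-1$;
\item greater than $2^{j+1}$, if $k<i$ or $k>j-1$.
\end{itemize}
So $q_k$ is strictly below the line if $i<k<j-1$, and strictly above it
otherwise. Applying this to the edges of the polygon shows that every $q_k$ is
an inner point. The inequalities are strict, so we may perturb the points
$q_k$ into general position.

Now let $[p_i,p_j]$ be a diagonal. Below it there are $j-i-1$ vertices and at
most $j-i-2$ inner points. Above it there are $(i-1)+(r-j)$ vertices and at
most
\[
\max(i-2,0)+\max(r-j-1,0)
\]
inner points. The latter number is smaller, since $(i,j)\ne(1,r)$. This proves
the first property. For the second, the origin lies beyond all the edges
$[p_i,p_{i+1}]$, $1\le i<r$.
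\end{proof}

Put $r=m+2$. Let $Y$ be the set of $2r-5=2m-1$ points given by the lemma, and
let $Z$ be the set of its $m+2$ boundary edges.

\begin{lemma}\label{lem:cycle}
Every family of $m-1$ pairwise disjoint edges on $Y$ contains an edge of $Z$.
\end{lemma}

\begin{proof}
Suppose that such a family $M$ misses $Z$, and let $o$ be the point that it
leaves uncovered. Since $r-1>r-5$, some edge of $M$ joins two vertices of the
polygon, and is therefore a diagonal. At least one of its open sides does not
contain $o$.

Among all open sides of diagonals in $M$ that do not contain $o$, choose a
side $H$ with the fewest vertices of the polygon. Every vertex in $H$ is
covered by $M$, and its partner is also in $H$. The partner is not a vertex of
the polygon, since otherwise the two would span a diagonal in $M$ with a
smaller side avoiding $o$. So $H$ contains at least as many inner points as
vertices, contrary to Lemma~\ref{lem:deep}.
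\end{proof}

\subsection{Proof of Theorem~\ref{thm:hull}}

Let $a$ be any point such that $P=Y\cup\{a\}$ has $2m$ points in general
position. Deleting the edge at $a$ from an SPM of $P$ leaves $m-1$ pairwise
disjoint edges on $Y$. By Lemma~\ref{lem:cycle}, $Z$ is a blocking set of $P$.

If $a$ lies beyond exactly $g\ge1$ edges of the polygon, then $\conv P$ has
$r+2-g$ vertices. Move $a$ outside the polygon, from a position with $g=r-1$
to one with $g=1$, crossing the lines of the edges one at a time. Every
intermediate value of $g$ occurs on an open set of positions. This gives all
$h$ with $3\le h\le m+3$.

For $m+3<h\le2m$, take $m$ consecutive edges $v_0\cdots v_m$ of a convex
$h$-gon, and put $2m-h$ points inside the $h$-gon but outside
$\conv\{v_0,\ldots,v_m\}$. The path is a blocker by Theorem~\ref{thm:main}.

Finally, if the number of interior points is $k=2m-h\ge m+1$, then
$|Z|=m+2\le k+1$, so the conjecture fails. \qed

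\subsection{Proof of Theorem~\ref{thm:odd}}

Lemma~\ref{lem:cycle} shows that the bound is attained. For the lower bound,
let $X$ be any set of $2m-1$ points, and suppose that a set $B$ of at most
$m+1$ edges meets every family of $m-1$ pairwise disjoint edges. Adding edges
if necessary, we may assume that $|B|=m+1$.

For every $q\in X$, the set $B-q$ of edges of $B$ not containing $q$ is a
blocking set of $X\setminus\{q\}$, so it has at least $m-1$ edges. Thus all
degrees in $B$ are at most $2$. Moreover, for every $q$ of degree $2$, the set
$B-q$ is a blocker, and hence a path with $m-1$ edges.

Such a point $q$ exists, since the degrees sum to $2m+2$. Each of its two
neighbors is either an end of the path $B-q$ or lies off this path.
\begin{itemize}
\item If exactly one neighbor is an end, then $B$ is a path with at least four
edges. Deleting its third vertex leaves a disconnected set of edges, which is
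impossible.
\item If neither is an end, then $m+3\le2m-1$, so $m\ge4$. Deleting from $B$
the second vertex of the path $B-q$ again leaves a disconnected set of edges.
\end{itemize}
So $B$ is a cycle with $m+1\ge4$ vertices. Call the other $m-2\ge1$ points
blue.

Each edge $e$ of the cycle avoids at least two of its vertices, $q$ and $q'$.
By Theorem~\ref{thm:main}, $e$ is a boundary edge of both $X\setminus\{q\}$
and $X\setminus\{q'\}$. These sets share a blue point, so they lie on the same
side of $e$. Hence $B$ is the boundary of $\conv X$.

Let $p,q,p'$ be consecutive vertices of the cycle. The blocker $B-q$ has a
single cell. By~\eqref{eq:sparse} with $(i,j)=(0,s+1)$, some blue point lies
outside the convex hull of the path $B-q$, and hence inside the triangle
$pqp'$. Now take a cycle vertex $q'\notin\{p,q,p'\}$. Applied to the blocker
$B-q'$ with $j=i+2$, condition~\eqref{eq:sparse} says that this triangle
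contains no blue point. This contradiction completes the proof. \qed

\end{document}
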